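\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[matrix,arrow]{xy}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}{\mathsf{w}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\C}{\mathbb{C}}

\title[Katzarkov--Kontsevich--Pantev Conjecture for mirror pairs]{Katzarkov--Kontsevich--Pantev Conjecture\\ for homological mirror pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Homological Mirror Symmetry implies the Katzarkov--Kontsevich--Pantev conjecture for smooth Fano varieties of any dimension that have a smooth anticanonical divisor.
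\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth Fano variety of dimension $n\geqslant 2$, and let $D\in|-K_X|$ be a smooth divisor.
The mirror of the pair $(X,D)$ is expected to be a \emph{Landau--Ginzburg model}.
By this we mean a smooth connected quasiprojective variety $Y$ of dimension $n$
with a proper surjective function $\w\colon Y\to\C$ whose fibers are connected.
Homological Mirror Symmetry, in the form stated in \cite[Table~1]{KKP}, includes two equivalences of $\mathbb{Z}$-graded categories:
\begin{equation}
\label{equation:HMS-1}\tag{$\clubsuit$}
\mathcal{W}\big(X\setminus D\big)\cong D^b\big(Y\big),
\end{equation}
\begin{equation}
\label{equation:HMS-2}\tag{$\spadesuit$}
D^b\big(X\big)\cong\mathrm{FS}\big(Y,\w\big).
\end{equation}
Here $\mathcal{W}(X\setminus D)$ is the split-closed derived wrapped Fukaya category for a K\"ahler form in the class $c_1(X)$,
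and $\mathrm{FS}(Y,\w)$ is the Fukaya--Seidel category.

Katzarkov, Kontsevich, and Pantev asked what these equivalences say about Hodge numbers. Choose a commutative diagram
$$
\xymatrix{
Y\ar@{^{(}->}[rr]\ar@{->}[d]_{\w}&&Z\ar@{->}[d]^{\f}\\
\C\ar@{^{(}->}[rr]&&\mathbb{P}^1}
$$
in which $Z$ is smooth and projective, and $\Delta=Z\setminus Y$ is a simple normal crossing divisor.
This compactification is \emph{tame} if the divisor $\f^*(\infty)$ is reduced and anticanonical.
Let $\Omega^p_{\f}$ be the sheaf of forms $\omega\in\Omega^p_Z(\log\Delta)$ such that $d\f\wedge\omega$ is again logarithmic, and put
$$
f^{p,q}\big(Y,\w\big)=\dim H^q\big(Z,\Omega^p_{\f}\big).
$$
A second set of numbers is topological.
Let $Y_\lambda=\w^{-1}(\lambda)$, and let $T$ be the monodromy of $H^k(Y,Y_\lambda)$ as $\lambda$ goes around a large circle.
If $T$ is unipotent, let $W$ be the weight filtration of $\log T$ centered at $k$, and put
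$$
h^{p,q}\big(Y,\w\big)=\dim\mathrm{Gr}^W_{2p}H^{p+q}\big(Y,Y_\lambda\big).
$$

\begin{conjecture*}[{\cite[Conjectures~3.6 and 3.7]{KKP}, as corrected in \cite{LP}}]
Suppose that $(X,D)$ and $(Y,\w)$ form a homological mirror pair, and that $(Y,\w)$ has a tame compactification.
Then $f^{p,q}(Y,\w)=h^{p,q}(Y,\w)$ and
\begin{equation}
\label{equation:KKP}\tag{$\bigstar$}
h^{p,q}\big(X\big)=f^{q,n-p}\big(Y,\w\big).
\end{equation}
\end{conjecture*}

So far, the equality \eqref{equation:KKP} has been checked by computing with explicit models.
This was done for del Pezzo surfaces by Lunts and Przyjalkowski \cite{LP},
for Fano threefolds by Cheltsov and Przyjalkowski \cite{CP},
for complete intersections in toric varieties by Harder and Lee \cite{HL},
and for minuscule homogeneous spaces by Qin, Sevenheck, and Spacek \cite{QSS}.

The general conjecture splits into two unequal parts.
The easy one is explained in \cite{KKP}.
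The Hochschild homology of $\mathrm{FS}(Y,\w)$ is taken there to be $H^*(Y,Y_\lambda)$, with the Serre functor acting by monodromy.
So \eqref{equation:HMS-2} gives isomorphisms
\begin{equation}
\label{equation:Serre}\tag{$\spadesuit^\prime$}
\bigoplus_{q-p=i}H^q\big(X,\Omega_X^p\big)\cong H^{n+i}\big(Y,Y_\lambda\big)
\end{equation}
that turn the action of the Serre functor into $\pm T^{\pm 1}$.
They identify the Hodge numbers of $X$ with the numbers $h^{p,q}(Y,\w)$.
Since $\mathrm{FS}(Y,\w)$ has not been constructed for all Landau--Ginzburg models,
we will use \eqref{equation:HMS-2} only in the form \eqref{equation:Serre}.

The other part is the equality $f^{p,q}=h^{p,q}$.
It fails for general tame Landau--Ginzburg models \cite{LP}.
By \cite{Shamoto,Harder,QZ}, it holds exactly when the limit mixed Hodge structure on $H^*(Y,Y_\lambda)$ is of Hodge--Tate type.
This is a condition on the complex structure of $Y$ at infinity.
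It is not apparent in the category $\mathrm{FS}(Y,\w)$, which is symplectic,
and the categories of singularities of the fibers see only a neighborhood of the critical locus.
We show that it is forced by \eqref{equation:HMS-1}. No tameness is needed.

\begin{maintheorem*}
Let $X$ be a smooth Fano variety of dimension $n\geqslant 2$, let $D\in|-K_X|$ be a smooth divisor,
and let $(Y,\w)$ be a Landau--Ginzburg model.
Suppose that there is an equivalence \eqref{equation:HMS-1}.
Then $T$ is unipotent, and
\begin{equation}
\label{equation:main-1}\tag{$\heartsuit$}
f^{p,q}\big(Y,\w\big)=f^{q,p}\big(Y,\w\big)=h^{p,q}\big(Y,\w\big)
\end{equation}
for all $p$ and $q$. Moreover, for every $m$ one has
\begin{equation}
\label{equation:main-2}\tag{$\diamondsuit$}
\dim H^m\big(X\big)=\sum_{p+q=m}f^{q,n-p}\big(Y,\w\big).
\end{equation}
If \eqref{equation:Serre} also holds, then \eqref{equation:KKP} holds for all $p$ and $q$.
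\end{maintheorem*}

Note that \eqref{equation:HMS-1} does not mention the function $\w$.
We recover it from the equivalence up to an affine change,
and we prove that the quantum connection of $X$ is isomorphic to the Gauss--Manin connection of $(Y,\w)$,
see Theorem~\ref{theorem:comparison}.
This isomorphism is algebraic rather than formal, and it extends to the large volume limit.
Thus homological mirror symmetry implies Hodge-theoretic mirror symmetry for $X$. This has further consequences.

\begin{corollary*}
Suppose that \eqref{equation:HMS-1} holds, and that the compactification $Z$ is tame.
\begin{itemize}
\item[(i)] The model $(Y,\w)$ is special in the sense of \cite{KKP}, as predicted by \cite[Conjecture~3.11]{KKP}.
\item[(ii)] The equality \eqref{equation:KKP} holds for $p+q\leqslant 3$. If $n\leqslant 3$, it holds for all $p$ and $q$.
\item[(iii)] Let $\rho_\lambda$ be the number of irreducible components of $Y_\lambda$.
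If $n=3$, or if $n\geqslant 4$ and \eqref{equation:Serre} holds, then
$$
h^{1,n-1}\big(X\big)=\sum_{\lambda\in\C}\big(\rho_\lambda-1\big).
$$
\item[(iv)] Some $n$ components of $\Delta$ meet at a point. Let $\gamma\subset Y$ be a small real $n$-torus around this point,
and let $\Omega$ be the logarithmic volume form with $\int_\gamma\Omega=1$.
After an affine change of $\w$, the quantum period of $X$ is
$$
G_X(t)=\int_\gamma e^{t\w}\,\Omega.
$$
\end{itemize}
\end{corollary*}

The formula in (iii) was conjectured in \cite{PrSh} and proved there for the standard models of complete intersections.
For threefolds it is one of the two formulas established in \cite{CP}.
The equality in (iv) is the period condition, which is usually taken as part of the definition of a Landau--Ginzburg model of $X$.

Let us say what we do not prove.
We do not construct the equivalences \eqref{equation:HMS-1} and \eqref{equation:HMS-2}, which are the hypothesis of the conjecture.
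In particular, our results do not replace the unconditional computations in \cite{CP,HL}.
Singular divisors $D$, non-proper functions $\w$, and orbifold mirrors are not treated.

The symplectic input of the proof is due to Pomerleano and Seidel \cite{PS1,PS2}.
They obtain the quantum connection from a deformation of the wrapped Fukaya category, which they view as a noncommutative Landau--Ginzburg model.
The idea of passing from categories to connections through cyclic homology comes from the Calabi--Yau case \cite{GPS,GS};
a formal version for the compact Fukaya category of a Fano variety is in \cite{Hugtenburg}.
The module that we attach to $(Y,\w)$ was introduced for tame models in \cite{KKP}, where it was expected to be mirror to the quantum connection.
The role of the hard Lefschetz theorem in the Hodge--Tate condition goes back to \cite{Shamoto,Sabbah}.

The paper has the following plan.
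In Section~\ref{section:proof}, we deduce Main Theorem from two propositions.
We prove them in Sections~\ref{section:forms} and \ref{section:wrapped}.
In Section~\ref{section:tame}, we prove Corollary.
Appendix~\ref{section:cyclic} contains the facts about cyclic homology that we need.

\medskip

\textbf{Notation and conventions.}
Varieties, categories, and cohomology groups are taken over $\C$.
An equivalence is a quasi-equivalence of $A_\infty$-categories; the enhancement of $D^b(Y)$ is unique by \cite{LO}.
The category $\mathcal{W}(X\setminus D)$ is graded by the volume form with a simple pole along $D$.
The variables $u$ and $t$ have degree~$2$. Our $t$ is called $q$ in \cite{PS1,PS2}.
Some papers write the two indices of $f^{p,q}$ and $h^{p,q}$ in the opposite order, which does not matter because of \eqref{equation:main-1}.

\section{The proof}
\label{section:proof}

We attach a module with a connection to $X$, and another one to $(Y,\w)$.
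The equivalence \eqref{equation:HMS-1} will identify them away from $t=0$, whereas the numbers that we want live at $t=0$.
So we start with a lemma that passes from one to the other.

\subsection{Logarithmic modules.}

By a \emph{logarithmic module} we mean a finitely generated free graded $\C[u,t]$-module $\mathcal{H}$
with a $\C[u]$-linear operator $\nabla$ of degree $2$ such that
$$
\nabla(ts)=t\nabla(s)+uts.
$$
This is a variant of the rescaling structures of \cite{Shamoto}.
The operator $\nabla$ extends to $\mathcal{H}[t^{-1}]$.
It induces a linear operator $R$ on the vector space $\mathcal{H}/(t,u-1)$, which we call the \emph{residue}.

Setting $u=1$, we get a connection on the $t$-line with a simple pole at $t=0$.
If no two eigenvalues of $R$ differ by a non-zero integer, then its monodromy is conjugate to $\exp(-2\pi iR)$.
The next lemma is a form of the uniqueness of Deligne's canonical extension.

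\begin{lemma}
\label{lemma:order-zero}
Let $\mathcal{H}$ and $\mathcal{H}^\prime$ be logarithmic modules with nilpotent residues,
and let $\Phi\colon\mathcal{H}[t^{-1}]\to\mathcal{H}^\prime[t^{-1}]$ be a non-zero $\C[u,t^{\pm1}]$-linear map that commutes with $\nabla$.
Then $\Phi(\mathcal{H})\subset\mathcal{H}^\prime$ and $\Phi(\mathcal{H})\not\subset t\mathcal{H}^\prime$.
\end{lemma}

\begin{proof}
In homogeneous bases, the two operators are $ut\partial_t+M(u,t)$ and $ut\partial_t+M^\prime(u,t)$.
The entries of a power of $M(u,0)$ are homogeneous polynomials in $u$, and for a high power they vanish at $u=1$.
Hence $M(u,0)$ is nilpotent, and so is $M^\prime(u,0)$.
Let $t^m\Phi_m(u)$ be the lowest non-zero term of $\Phi$. Then
$$
M^\prime(u,0)\Phi_m-\Phi_mM(u,0)=-mu\Phi_m.
$$
Thus $-mu$ is an eigenvalue of a nilpotent operator on the space of matrices over $\C(u)$, so that $m=0$.
\end{proof}

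\subsection{Quantum connection.}

Write $c_1=c_1(X)$.
Let $\star$ be the small quantum product of $X$, in which a curve class $\beta$ has weight $t^{c_1\cdot\beta}$. Put
$$
\mathcal{Q}=H^*(X)[u,t],\qquad \nabla=ut\partial_t+c_1\star{}.
$$
This is a logarithmic module. Modulo $t$, the operator $\nabla$ is the cup product with $c_1$, so that the residue is nilpotent.

\begin{lemma}
\label{lemma:endomorphisms}
Let $\Phi$ be a homogeneous endomorphism of $\mathcal{Q}$ of degree $e$ that commutes with $\nabla$.
If $e<0$, then $\Phi=0$. If $e=0$, then the reduction of $\Phi$ modulo $t$ does not depend on $u$.
\end{lemma}

\begin{proof}
Write this reduction as $\sum_i u^i\Phi_i$.
Then $\Phi_i$ is an endomorphism of $H^*(X)$ of degree $e-2i$ that commutes with $c_1$.
Suppose that $e-2i<0$. Let $\alpha$ be a primitive class of degree $m\leqslant n$.
Then $\Phi_i(\alpha)$ has degree less than $m$, and it is killed by $c_1^{n-m+1}$.
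By the hard Lefschetz theorem, we get $\Phi_i(\alpha)=0$.
Since primitive classes generate $H^*(X)$ over $\C[c_1]$, we conclude that $\Phi_i=0$.
This proves the second assertion. Together with Lemma~\ref{lemma:order-zero}, it also proves the first one.
\end{proof}

\subsection{Twisted de Rham cohomology.}
\label{subsection:de-Rham}

For a regular function $g$ on $Y$, put
$$
\mathcal{G}^k(g)=\mathbb{H}^k\Big(Y,\big(\Omega_Y^\bullet[u,t],\ ud+t\,dg\wedge{}\big)\Big),\qquad \nabla=ut\partial_t+tg,
$$
and let $\mathcal{G}(g)=\bigoplus_k\mathcal{G}^k(g)$. The forms here are algebraic.
We grade these modules by giving a \v{C}ech $j$-cochain with values in $u^at^b\Omega_Y^p$ the degree
\begin{equation}
\label{equation:degree}
n-p+j+2a+2b.
\end{equation}
From now on, the word \emph{degree} refers to this number, and not to $k=p+j$.

We will use the following standard description, see for instance \cite{HR}. Suppose that $g$ is proper and non-constant.
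Then $\mathcal{G}^k(g)[t^{-1}]/(u-1)$ is a vector bundle with connection on $\C^*$.
Multiplication by $e^{tg}$ identifies its fiber at a point $t$ with
\begin{equation}
\label{equation:Betti}
H^k\big(Y,g^{-1}(\lambda)\big),\qquad\text{where } t\lambda\in\mathbb{R}\text{ and }t\lambda\ll 0.
\end{equation}
This identification is flat and is compatible with cup products by classes in $H^*(Y)$.
In particular, for $g=\w$ the monodromy of this bundle is $T^{\pm1}$.

Now put
$$
\mathcal{H}^k=\mathbb{H}^k\Big(Z,\big(\Omega_{\f}^\bullet[u,t],\ ud+t\,d\f\wedge{}\big)\Big),\qquad \mathcal{H}=\bigoplus_k\mathcal{H}^k,
$$
with the grading \eqref{equation:degree}.
Let $V^k=\mathbb{H}^k(Z,(\Omega_{\f}^\bullet,d))$.
Its Hodge filtration $F^pV^k$ is the image of $\mathbb{H}^k(Z,\Omega_{\f}^{\geqslant p})$.
In Section~\ref{section:forms}, we prove

\begin{proposition}
\label{proposition:forms}
Each $\mathcal{H}^k$ is a logarithmic module with the following properties.
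\begin{itemize}
\item[(i)] One has $\mathcal{H}^k/(u,t)=\bigoplus_pH^{k-p}(Z,\Omega_{\f}^p)$, and the $p$-th summand has degree $n+k-2p$.
One has $\mathcal{H}^k/(t,u-1)=V^k$, and $F^pV^k$ is the image of the part of $\mathcal{H}^k$ of degree $n+k-2p$.
\item[(ii)] Restriction to $Y$ is an isomorphism $\mathcal{H}^k[t^{-1}]\cong\mathcal{G}^k(\w)[t^{-1}]$ that commutes with $\nabla$.
\item[(iii)] The eigenvalues of the residue lie in $[0,1)$.
\end{itemize}
\end{proposition}

\subsection{Comparing the two modules.}

In Section~\ref{section:wrapped}, we prove

\begin{proposition}
\label{proposition:wrapped}
Suppose that \eqref{equation:HMS-1} holds. Then there are $a\in\C^*$, $b\in\C$, and an isomorphism of graded $\C[u,t^{\pm1}]$-modules
$$
\mathcal{Q}[t^{-1}]\cong\mathcal{G}(a\w+b)[t^{-1}]
$$
that commutes with $\nabla$.
\end{proposition}

In the rest of this section, we assume that \eqref{equation:HMS-1} holds, and we replace $\w$ by $a\w+b$.
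This changes neither the sheaves $\Omega^p_{\f}$ nor the monodromy $T$.

\begin{theorem}
\label{theorem:comparison}
The logarithmic modules $\mathcal{Q}$ and $\mathcal{H}$ are isomorphic.
The operator $T$ is unipotent, and for every $k$ the residue on $V^k$ has the same Jordan form as $\log T$ on $H^k(Y,Y_\lambda)$.
\end{theorem}

\begin{proof}
By Propositions~\ref{proposition:forms}(ii) and \ref{proposition:wrapped}, there is an isomorphism $\Phi\colon\mathcal{Q}[t^{-1}]\to\mathcal{H}[t^{-1}]$.
The monodromy of $\mathcal{Q}$ is conjugate to $\exp(-2\pi ic_1)$, so that $T$ is unipotent.
By Proposition~\ref{proposition:forms}(iii), the operator $\exp(-2\pi iR)$ on $V^k$ is conjugate to $T^{\pm1}$.
Hence the eigenvalues of $R$ are integers. They lie in $[0,1)$, so that $R$ is nilpotent and has the same Jordan form as $\log T$.
It remains to apply Lemma~\ref{lemma:order-zero} to $\Phi$ and to $\Phi^{-1}$.
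\end{proof}

\subsection{Hodge and weight filtrations.}
\label{subsection:filtrations}

Let us identify $\mathcal{H}$ with $\mathcal{Q}$.
The projections onto the summands $\mathcal{H}^k$ have degree $0$ and commute with $\nabla$.
By Lemma~\ref{lemma:endomorphisms}, there is a decomposition
$$
H^*(X)=\bigoplus_kA_k
$$
into graded subspaces preserved by $c_1$ such that $\mathcal{H}^k/(t)=A_k[u]$.
Let $A_k^p$ be the part of $A_k$ of degree $n+k-2p$.

First we set $u=0$. Then Proposition~\ref{proposition:forms}(i) gives
\begin{equation}
\label{equation:dimensions}
A_k=\bigoplus_pA_k^p,\qquad \dim A_k^p=f^{p,k-p}\big(Y,\w\big).
\end{equation}
The class $c_1$ maps $A_k^p$ to $A_k^{p-1}$.
Since $A_k$ is a direct summand, the hard Lefschetz theorem for $X$ shows that
\begin{equation}
\label{equation:Lefschetz}
c_1^{2p-k}\colon A_k^p\longrightarrow A_k^{k-p}
\end{equation}
is bijective for $2p\geqslant k$.
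Hence $f^{p,q}(Y,\w)=f^{q,p}(Y,\w)$.
The summands that lie in $H^m(X)$ are the spaces $A^{n-p}_{n-p+q}$ with $p+q=m$. This proves \eqref{equation:main-2}.

Now we set $u=1$. This identifies $V^k$ with $A_k$ and the residue with $c_1$.
Let $W$ be the weight filtration of the residue centered at $k$.
By Proposition~\ref{proposition:forms}(i) and \eqref{equation:Lefschetz}, we have
\begin{equation}
\label{equation:Hodge-Tate}
F^pV^k=\bigoplus_{i\geqslant p}A_k^i,\qquad W_{2p}V^k=W_{2p+1}V^k=\bigoplus_{i\leqslant p}A_k^i.
\end{equation}
So the two filtrations are opposite, which is the Hodge--Tate condition.
The dimensions of the graded pieces of a weight filtration depend only on the Jordan form.
Thus Theorem~\ref{theorem:comparison} and \eqref{equation:dimensions} give
$$
h^{p,k-p}\big(Y,\w\big)=\dim A_k^p=f^{p,k-p}\big(Y,\w\big).
$$
This proves \eqref{equation:main-1}.

\begin{example}[\cite{LP}]
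Let $\f\colon Z\to\mathbb{P}^1$ be a rational elliptic surface with a section and a smooth fiber over $\infty$. This is a tame model with $f^{2,0}(Y,\w)=1$.
The monodromy is trivial on $H^1(Y_\lambda)$ and on $H^2(Y)$.
Hence $(T-1)^2=0$, so that $h^{2,0}(Y,\w)=0$.
Thus \eqref{equation:main-1} does not follow from tameness.
\end{example}

\subsection{Serre functor.}

The last step is the argument of \cite{KKP}. Suppose that \eqref{equation:Serre} holds.
The Serre functor acts on the Hodge cohomology of $X$ as multiplication by $(-1)^n\exp(-c_1)$.
So $\log T$ on $H^{n+i}(Y,Y_\lambda)$ has the same Jordan form as $c_1$ on $\bigoplus_{q-p=i}H^q(X,\Omega_X^p)$.
By the hard Lefschetz theorem, the weight filtration of $c_1$ centered at $n+i$ gives $H^q(X,\Omega_X^p)$ the weight
$$
(n+i)+(n-p-q)=2(n-p).
$$
Therefore $h^{p,q}(X)=h^{n-p,q}(Y,\w)$.
By \eqref{equation:main-1}, this number is $f^{q,n-p}(Y,\w)$.
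This proves \eqref{equation:KKP} and completes the proof of Main Theorem.

\begin{remark}
This step can be reversed.
If \eqref{equation:HMS-1} and \eqref{equation:KKP} hold, then the two nilpotent operators have the same Jordan form,
so that the isomorphisms \eqref{equation:Serre} exist.
Thus, once \eqref{equation:HMS-1} is given, the condition \eqref{equation:Serre} is also necessary.
\end{remark}

\section{Logarithmic forms}
\label{section:forms}

In this section, we prove Proposition~\ref{proposition:forms}. Mirror symmetry plays no role here.
For tame models, the module $\mathcal{H}$ is studied in \cite{KKP,Shamoto}.
We give a direct argument that allows the divisor $P=\f^*(\infty)$ to be non-reduced.

\subsection{Local description.}

Write $\mathcal{L}^p=\Omega_Z^p(\log\Delta)$.
Near a point of $\Delta$, the form $\theta=d\f/\f$ has a non-zero residue along every branch of $\Delta$,
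so that it is part of a local basis of $\mathcal{L}^1$.
Let $E$ be the exterior algebra over $\mathcal{O}_Z$ on the other $n-1$ elements of this basis. Then
\begin{equation}
\label{equation:local}
\mathcal{L}^\bullet=E\oplus\big(\theta\wedge E\big),\qquad \Omega_{\f}^\bullet=\f^{-1}E\oplus\big(\theta\wedge E\big).
\end{equation}
Hence, for every integer $m$, we have inclusions
$$
\Omega_{\f}^\bullet(mP)\subset\mathcal{L}^\bullet(mP)\subset\Omega_{\f}^\bullet\big((m+1)P\big).
$$
All these sheaves are preserved by $d$, and $\Omega_{\f}^\bullet(mP)$ is also preserved by $d\f\wedge{}$.
Moreover, \eqref{equation:local} shows that the map
\begin{equation}
\label{equation:Koszul}
d\f\wedge{}\colon\ \mathcal{L}^p(mP)\big/\Omega_{\f}^p(mP)\longrightarrow\Omega_{\f}^{p+1}\big((m+1)P\big)\big/\mathcal{L}^{p+1}(mP)
\end{equation}
is bijective.

Let $j\colon Y\to Z$ be the inclusion, and let $\delta=ud+t\,d\f\wedge{}$.
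We consider two subcomplexes of $(j_*\Omega_Y^\bullet[u,t],\delta)$:
$$
K=\Omega_{\f}^\bullet[u,t],\qquad K^\prime=\mathcal{L}^\bullet[u,t]+t\,\Omega_{\f}^\bullet(P)[u,t].
$$

\begin{lemma}
\label{lemma:quasi-isomorphisms}
The inclusions $K\subset K^\prime$ and $K[t^{-1}]\subset j_*\Omega_Y^\bullet[u,t^{\pm1}]$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Suppose that a complex $M$ has a graded subsheaf $M_1$ such that $\delta$ induces a bijection $M_1\to M/M_1$.
Then $M=M_1\oplus\delta M_1$, and $M$ is acyclic.

Apply this to $M=K^\prime/K$ and $M_1=(\mathcal{L}^\bullet/\Omega_{\f}^\bullet)[u,t]$. Here
$$
M/M_1=t\,\big(\Omega_{\f}^\bullet(P)/\mathcal{L}^\bullet\big)[u,t].
$$
The operator $ud$ preserves $M_1$, so that the induced map is $t\,d\f\wedge{}$. It is bijective by \eqref{equation:Koszul}.

The complex $j_*\Omega_Y^\bullet[u,t^{\pm1}]$ is the union of the subcomplexes $\Omega_{\f}^\bullet(mP)[u,t^{\pm1}]$ for $m\geqslant 0$.
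The quotient of two consecutive ones is acyclic by the same argument, in which $M_1$ is the image of $\mathcal{L}^\bullet(mP)[u,t^{\pm1}]$.
\end{proof}

\subsection{The connection.}

By \cite[Theorem~1.3.2]{ESY}, the dimension of
$$
\mathbb{H}^k\Big(Z,\big(\Omega_{\f}^\bullet,\ u_0d+t_0\,d\f\wedge{}\big)\Big)
$$
does not depend on $(u_0,t_0)\in\C^2$. For reduced $P$, this is the double degeneration theorem of \cite{KKP}.
The complex $R\Gamma(Z,K)$ is a perfect complex of $\C[u,t]$-modules.
Therefore each $\mathcal{H}^k$ is locally free of finite rank, and its formation commutes with base change.
It is free because it is graded.

This gives both quotients in Proposition~\ref{proposition:forms}(i).
The complex $K/(t)$ is the direct sum over $p$ of the complexes
$$
\Omega_{\f}^p\longrightarrow u\,\Omega_{\f}^{p+1}\longrightarrow u^2\,\Omega_{\f}^{p+2}\longrightarrow\cdots,
$$
and the $k$-th hypercohomology of this summand is the part of $\mathcal{H}^k/(t)$ of degree $n+k-2p$.
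This gives the assertion about $F^pV^k$.

The operator $ut\partial_t+t\f$ commutes with $\delta$ and maps $K$ to $K^\prime$.
By Lemma~\ref{lemma:quasi-isomorphisms}, it defines an operator $\nabla$ on $\mathcal{H}^k$, which makes $\mathcal{H}^k$ a logarithmic module.
Since the morphism $j$ is affine, the same lemma gives Proposition~\ref{proposition:forms}(ii).

\subsection{The residue.}
\label{subsection:residue}

Put $\mathcal{S}^\bullet=\mathcal{L}^\bullet/\Omega_{\f}^\bullet$. By \eqref{equation:local}, we have
$$
\mathcal{S}^\bullet=\Omega^\bullet_{Z/\mathbb{P}^1}(\log\Delta)\otimes\mathcal{O}_P.
$$
Let $N$ be the residue of the Gauss--Manin connection of $\f$ at $\infty$. It acts on $\mathbb{H}^{k-1}(\mathcal{S}^\bullet)$,
and its eigenvalues lie in $[0,1)$ by \cite[Proposition~2.20]{Steenbrink}.
Recall how it is computed. The local coordinate at $\infty$ is $1/\f$, whose logarithmic differential is $-\theta$.
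So, if a cochain $\alpha$ of $\mathcal{L}^\bullet$ lifts a cocycle of $\mathcal{S}^\bullet$, then
$$
d\alpha\equiv-\theta\wedge N(\alpha)\ \ \text{modulo}\ \ \f^{-1}\mathcal{L}^\bullet,
$$
where $d$ now stands for the total differential.

Reduce $K$ and $K^\prime$ modulo $(t,u-1)$. The inclusion becomes the quasi-isomorphism
$$
\Omega_{\f}^\bullet\longrightarrow\mathcal{L}^\bullet\oplus\big(t\,d\f\wedge\mathcal{S}^{\bullet-1}\big),
$$
in which the second summand is a subcomplex. This gives two maps
$$
v\colon V^k\to\mathbb{H}^{k-1}\big(\mathcal{S}^\bullet\big),\qquad \iota\colon\mathbb{H}^{k-1}\big(\mathcal{S}^\bullet\big)\to V^k.
$$
The first one sends a form $\theta\wedge\beta+\f^{-1}\beta^\prime$ to $\beta$, and the second one sends $\beta$ to $t\,d\f\wedge\beta$.

\begin{lemma}
\label{lemma:residue}
One has $R=\iota\circ v$ and $N=v\circ\iota$.
\end{lemma}

\begin{proof}
We have $t\f(\theta\wedge\beta+\f^{-1}\beta^\prime)=t\,d\f\wedge\beta+t\beta^\prime$ and $t\beta^\prime\in tK^\prime$.
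This gives the first equality.
For $\alpha$ as above, the cochain $d\alpha+t\,d\f\wedge\alpha$ is a coboundary.
Hence $\iota(\alpha)$ is the class of $-d\alpha$, and $v$ sends it to $N(\alpha)$.
\end{proof}

Thus $R$ and $N$ have the same non-zero eigenvalues. This proves Proposition~\ref{proposition:forms}(iii).

\section{Wrapped Fukaya category}
\label{section:wrapped}

In this section, we prove Proposition~\ref{proposition:wrapped}.
We use deformations of categories and their negative cyclic homology $HC^-$, which are recalled in Appendix~\ref{section:cyclic}.

\subsection{The theorem of Pomerleano and Seidel.}

The affine variety $X\setminus D$ is a Weinstein manifold.
Let $\mathcal{A}$ be the full subcategory of its wrapped Fukaya category whose objects are the cocores. It split-generates $\mathcal{W}(X\setminus D)$.

\begin{theorem}[\cite{PS1,PS2}]
\label{theorem:PS}
There are a deformation $\mathcal{A}_t$ of $\mathcal{A}$ and an isomorphism of $\C[u,t^{\pm1}]$-modules
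$$
HC^-\big(\mathcal{A}_t\big)[t^{-1}]\cong\mathcal{Q}[t^{-1}]
$$
that raises degrees by $n$ and turns $t\nabla_{u\partial_t}$ into $\nabla$.
\end{theorem}

This is the composition of two isomorphisms.
The first one is the deformed cyclic open-closed map of \cite[Section~6]{PS1}.
It identifies $HC^-(\mathcal{A}_t)$ and its connection with the deformed equivariant symplectic cohomology of $X\setminus D$.
The second one is \cite[Corollary~1.2.6 and Proposition~1.2.8]{PS2}; the settings of the two papers are compared in \cite[Section~10]{PS2}.
It is essential for us that no completion is taken after inverting $t$.

\subsection{Finding the potential.}

Fix a finite affine cover $\mathfrak{U}$ of $Y$. For an open subset $U\subset Y$, let $\mathcal{P}(U)$ be the following dg category.
Its objects are bounded complexes of vector bundles on $Y$.
Its morphisms from $\mathcal{E}$ to $\mathcal{E}^\prime$ form the \v{C}ech complex of $\mathcal{H}om(\mathcal{E},\mathcal{E}^\prime)$ for the cover of $U$ induced by $\mathfrak{U}$.
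Then $\mathcal{P}$ is a presheaf of $\mathcal{O}(Y)$-linear dg categories, and $\mathcal{P}(Y)$ is an enhancement of $D^b(Y)$.

By \eqref{equation:HMS-1}, there are a full split-generating subcategory $\mathcal{B}\subset\mathcal{P}(Y)$ and an $A_\infty$-quasi-equivalence $\Phi\colon\mathcal{B}\to\mathcal{A}$.
Every function $g\in\mathcal{O}(Y)$ is closed and central in $\mathcal{B}$.
So it defines a deformation $(\mathcal{B},tg)$, which has curvature $tg$ and the same differential and composition as $\mathcal{B}$.

\begin{lemma}
\label{lemma:potential}
For some $g\in\C[\w]$, the functor $\Phi$ extends to a functor of deformations $(\mathcal{B},tg)\to\mathcal{A}_t$.
\end{lemma}

\begin{proof}
Let $C^*(\mathcal{B},\mathcal{A})$ be the Hochschild cochain complex of $\mathcal{B}$ with coefficients in $\mathcal{A}$, viewed as a bimodule via $\Phi$.
The natural map $C^*(\mathcal{B},\mathcal{B})\to C^*(\mathcal{B},\mathcal{A})$ is a quasi-isomorphism.
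By Morita invariance and \cite{Toen}, the cohomology of both complexes is the algebra of self-extensions of the structure sheaf of the diagonal in $Y\times Y$.
Hence it vanishes in negative degrees, and in degree $0$ it is $\mathcal{O}(Y)$.
Since $\w$ is proper and has connected fibers, we have $\mathcal{O}(Y)=\C[\w]$.

We construct $\Phi+t\Phi_1+t^2\Phi_2+\cdots$ term by term.
Suppose that the $A_\infty$-functor equation holds modulo $t^r$ for some $r\geqslant 1$.
The coefficient of $t^r$ in this equation is a cocycle in $C^*(\mathcal{B},\mathcal{A})$.
It has degree $2-2r$, because $t$ has degree $2$.
A change of $\Phi_r$ alters this cocycle by an arbitrary coboundary.

For $r=1$, the class of the cocycle lies in $\C[\w]$.
If we add $g^\prime$ to $g$, this class changes by $\pm g^\prime$. So it vanishes for exactly one $g$, which we fix.
For $r\geqslant 2$, the class has negative degree, and therefore it vanishes.
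\end{proof}

Combining Theorem~\ref{theorem:PS}, Lemmas~\ref{lemma:potential} and \ref{lemma:invariance}, and Proposition~\ref{proposition:HKR},
and changing the sign of $g$ if needed, we obtain an isomorphism of graded modules
\begin{equation}
\label{equation:polynomial}
\mathcal{Q}[t^{-1}]\cong\mathcal{G}(g)[t^{-1}]
\end{equation}
that commutes with $\nabla$.

\subsection{Degree of the potential.}

Proposition~\ref{proposition:wrapped} now follows from

\begin{lemma}
The function $g$ is a polynomial of degree $1$ in $\w$.
\end{lemma}

\begin{proof}
Set $u=1$ in \eqref{equation:polynomial}.
The monodromy of the left-hand side is conjugate to $\exp(-2\pi ic_1)$. It is unipotent and non-trivial.

If $g$ is constant, then the right-hand side is $H^*(Y)[t^{\pm1}]$ with the connection $\partial_t+g$.
Its monodromy is trivial, which is a contradiction.

Suppose that $g$ has degree $r\geqslant 2$.
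For large $|\lambda|$, the fiber $g^{-1}(\lambda)$ has $r$ connected components, and the monodromy permutes them cyclically.
Since $Y$ is connected, the reduced cohomology $\widetilde{H}^0(g^{-1}(\lambda))$ embeds into $H^1(Y,g^{-1}(\lambda))$.
By \eqref{equation:Betti}, the monodromy of the right-hand side has the eigenvalue $\exp(2\pi i/r)\ne 1$. This is again a contradiction.
\end{proof}

\section{Tame Landau--Ginzburg models}
\label{section:tame}

In this section, we prove Corollary.
We assume that \eqref{equation:HMS-1} holds, that $P=\Delta\sim-K_Z$, and that $\w$ is normalized as in Theorem~\ref{theorem:comparison}.
We write $f^{p,q}$ for $f^{p,q}(Y,\w)$. Note that
$$
\Omega_{\f}^0=\mathcal{O}_Z(-\Delta)\cong\Omega_Z^n,\qquad \Omega_{\f}^n=\Omega_Z^n(\log\Delta)\cong\mathcal{O}_Z.
$$
Let $\Omega$ be a generator of the last sheaf.

\subsection{Speciality.}

Shamoto proved that a tame model is special if the filtrations $F$ and $W$ on each $V^k$ satisfy the Hodge--Tate condition,
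see \cite[Proposition~2.15]{Shamoto}.
They do so by \eqref{equation:Hodge-Tate}. This proves (i).

\subsection{Holomorphic forms.}

We need the following vanishing.

\begin{lemma}
\label{lemma:vanishing}
One has $H^i(Z,\mathcal{O}_Z)=0$ for every $i>0$.
\end{lemma}

\begin{proof}
By Hodge symmetry, it is enough to show that every holomorphic $i$-form $\eta$ on $Z$ vanishes.
The form $\eta$ is closed. So $\omega\mapsto\omega\wedge\eta$ defines an endomorphism of $\mathcal{H}$ of degree $-i$ that commutes with $\nabla$.
It is zero by Theorem~\ref{theorem:comparison} and Lemma~\ref{lemma:endomorphisms}.
By \eqref{equation:Betti}, the cup product with $[\eta]$ vanishes on $H^*(Y,Y_\lambda)$.
Taking complex conjugates, we see that the cup product with $[\overline{\eta}]$ also vanishes.

The form $\Omega$ restricts to zero on $Y_\lambda$, so that its class comes from $H^n(Y,Y_\lambda)$.
Hence $[\Omega]\cup[\overline{\eta}]=0$ in $H^{n+i}(Y)$.
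This product is the image of $[\overline{\eta}]$ under the map
$$
H^i\big(Z,\mathcal{O}_Z\big)\cong H^i\big(Z,\Omega_Z^n(\log\Delta)\big)\longrightarrow H^{n+i}(Y),
$$
which is injective by \cite{Deligne}. Thus $\eta=0$.
\end{proof}

By \eqref{equation:local}, the wedge product is a perfect pairing $\Omega_{\f}^p\otimes\Omega_{\f}^{n-p}\to\Omega_Z^n$.
So Serre duality gives $f^{p,q}=f^{n-p,n-q}$.
Put $a^{p,q}=f^{q,n-p}$. Using \eqref{equation:main-1} and Lemma~\ref{lemma:vanishing}, we get
$$
a^{p,q}=a^{q,p}=a^{n-p,n-q},\qquad a^{0,i}=0\ \text{ for } i>0.
$$
The Hodge numbers of $X$ satisfy the same relations.
For $m\leqslant 3$, these relations determine all $a^{p,q}$ with $p+q=m$ from their sum.
Therefore (ii) follows from \eqref{equation:main-2}.

\subsection{Reducible fibers.}

Suppose that $n\geqslant 3$.
Under the assumptions of (iii), we know that $h^{1,n-1}(X)=f^{1,1}$.
So it remains to prove the following lemma, which is due to Harder \cite{Harder} for threefolds.

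\begin{lemma}
One has $f^{1,1}=\sum_{\lambda\in\C}(\rho_\lambda-1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:vanishing}, we have $f^{2,0}=f^{0,2}=\dim H^{n-2}(Z,\mathcal{O}_Z)=0$.
Hence $f^{1,1}=\dim H^2(Y,Y_\lambda)$, where $Y_\lambda$ is a smooth fiber.
This fiber is an anticanonical divisor of $Z$, and $H^1(Z,\mathcal{O}_Z)=H^2(Z,\Omega_Z^n)=0$.
So $H^1(Y_\lambda,\mathcal{O}_{Y_\lambda})=0$, and therefore $H^1(Y_\lambda)=0$.
Thus $H^2(Y,Y_\lambda)$ is the kernel of the restriction $H^2(Y)\to H^2(Y_\lambda)$.

Let $C\subset\C$ be the set of regular values of $\w$, and let $Y^\circ=\w^{-1}(C)$.
The Leray spectral sequence shows that $H^1(Y^\circ)=H^1(C)$, and that $H^2(Y^\circ)$ embeds into $H^2(Y_\lambda)$.
So our kernel is the kernel of $H^2(Y)\to H^2(Y^\circ)$, which is the cokernel of the map
$$
H^1(C)\longrightarrow H^2\big(Y,Y^\circ\big).
$$
The components of the singular fibers form a basis of the target, and the full fibers form a basis of the image.
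\end{proof}

\begin{example}
If $X$ is a cubic threefold, then \eqref{equation:HMS-1} alone gives $\sum(\rho_\lambda-1)=5$.
If $X$ is a cubic fourfold, then \eqref{equation:HMS-1} gives $2f^{1,1}+f^{2,2}=23$.
We use \eqref{equation:Serre} to conclude that $f^{1,1}=1$.
Then $\w$ has exactly one reducible fiber, and this fiber has two components.
\end{example}

\subsection{Periods.}

Throughout this subsection, we set $u=1$.
The part of $\mathcal{H}$ of degree $0$ is spanned by $\Omega$.
After rescaling the isomorphism in Theorem~\ref{theorem:comparison}, we may assume that $\Omega$ corresponds to $1\in H^0(X)$.
Then $R^n=c_1^n$ has rank one, its kernel is $H^{>0}(X)$, and it does not vanish on $V^n$.

By Lemma~\ref{lemma:residue}, we have $R^n=\iota\circ N^{n-1}\circ v$ on $V^n$.
Hence $N^{n-1}\ne 0$ on the space $\mathbb{H}^{n-1}(\mathcal{S}^\bullet)$, which carries the limit mixed Hodge structure of the fibers.
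By \cite{Steenbrink}, the kernel of $N^{n-1}$ consists of the classes whose iterated residues vanish at all points where $n$ components of $\Delta$ meet.
In particular, such a point exists. Let $\gamma$ be a small torus around it, and normalize $\Omega$ by $\int_\gamma\Omega=1$.

\begin{lemma}
\label{lemma:torus}
If $s\in V^n$ and $R^n(s)=0$, then $\int_\gamma s=0$.
\end{lemma}

\begin{proof}
The rank of $N^{n-1}$ is at most $h^{n-1,0}(Y_\lambda)=1$.
Since $R^n\ne 0$, the map $\iota$ is injective on the image of $N^{n-1}$.
Hence $N^{n-1}(v(s))=0$.
It remains to note that $\int_\gamma s$ is a multiple of the iterated residue of $v(s)$ at the chosen point.
\end{proof}

Let us call a $\C[t]$-linear map $\ell\colon\mathcal{H}/(u-1)\to\C[[t]]$ a \emph{solution} if $\ell\circ\nabla=t\partial_t\circ\ell$.
The lowest term $t^m\ell_m$ of a non-zero solution satisfies $\ell_m\circ R=m\ell_m$, which forces $m=0$.
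So a solution is determined by its reduction modulo $t$.

One solution vanishes on $\mathcal{H}^k$ for $k\ne n$ and is given on $\mathcal{H}^n$ by
$$
\ell_Y(s)=\int_\gamma e^{t\w}s.
$$
Another one comes from Givental's fundamental solution \cite{Givental}. For $\alpha\in H^*(X)$, it is
$$
\ell_X(\alpha)=\int_X\alpha\cup[\mathrm{pt}]+\sum_{\beta\ne 0}t^{c_1\cdot\beta}\Big\langle\alpha,\frac{[\mathrm{pt}]}{1-\psi}\Big\rangle_{0,2,\beta}.
$$
The series $\ell_X(1)$ is the quantum period $G_X(t)$.
Modulo $t$, both solutions send $1$ to $1$.
Both vanish on $H^{>0}(X)$; for $\ell_Y$ this is Lemma~\ref{lemma:torus}.
Hence $\ell_X=\ell_Y$, which proves (iv).

\appendix

\section{Cyclic homology of curved deformations}
\label{section:cyclic}

Here we fix the conventions used in Section~\ref{section:wrapped} and prove Proposition~\ref{proposition:HKR}.
Closely related results for matrix factorizations are due to Efimov \cite{Efimov} and Shklyarov \cite{Shklyarov}, and our proof follows the same lines.

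\subsection{Deformations.}

Power series in $u$ and $t$ are taken in the graded sense, that is, degree by degree.
Let $\mathcal{C}$ be a small $\mathbb{Z}$-graded cohomologically unital $A_\infty$-category.
A \emph{deformation} $\mathcal{C}_t$ is a graded $\C[[t]]$-linear curved $A_\infty$-structure on $\mathcal{C}[[t]]$ that reduces to $\mathcal{C}$ modulo $t$.
A functor of deformations may have a term of length zero, which must be divisible by $t$.

Let $C_*(\mathcal{C})$ be the Hochschild chain complex, graded cohomologically.
The negative cyclic homology $HC^-(\mathcal{C}_t)$ is the cohomology of
$$
\big(C_*(\mathcal{C})[[u,t]],\ b_t+uB\big),
$$
where $b_t$ is the deformed Hochschild differential and $B$ is the Connes operator.
It carries the Getzler--Gauss--Manin connection $\nabla_{u\partial_t}$, see \cite{Getzler}.
A functor of deformations induces a map of these complexes, and the induced map on $HC^-$ commutes with $\nabla_{u\partial_t}$.
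For this, see \cite[Appendix~B]{Sheridan} and, for the curved setting, \cite[Section~3]{PS1}.

\begin{lemma}
\label{lemma:invariance}
If a functor of deformations is a quasi-equivalence modulo $t$, then it induces an isomorphism on $HC^-$.
\end{lemma}

\begin{proof}
Both complexes are complete for the filtration by powers of the ideal $(u,t)$.
The map is a quasi-isomorphism on the graded pieces of this filtration.
\end{proof}

\subsection{Central curvature.}

We use the presheaf $\mathcal{P}$ and the cover $\mathfrak{U}$ from Section~\ref{section:wrapped}.

\begin{proposition}
\label{proposition:HKR}
Let $\mathcal{B}\subset\mathcal{P}(Y)$ be a full split-generating subcategory, and let $g\in\mathcal{O}(Y)$.
Then, for one choice of sign, there is an isomorphism of $\C[u,t]$-modules
$$
HC^-\big(\mathcal{B},tg\big)\cong\mathcal{G}(\pm g)
$$
that raises degrees by $n$ and turns $t\nabla_{u\partial_t}$ into $\nabla$.
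\end{proposition}

\begin{proof}
For an $\mathcal{O}(Y)$-linear dg category $\mathcal{C}$, let $\mathbf{C}(\mathcal{C})$ be the negative cyclic complex of $(\mathcal{C},tg)$.
Its differential and its connection have the form
$$
b+t\,b_g+uB\qquad\text{and}\qquad u\partial_t+e_g+uE_g.
$$
Up to signs, the operators that involve $g$ act on a chain $a_0[a_1|\ldots|a_r]$ as follows.
The operator $b_g$ is the alternating sum of the $r+1$ ways to insert $g$ into the bracket.
The operator $e_g$ multiplies $a_0$ by $g$.
The operator $E_g$ gives a signed sum of chains $1[\ldots]$, in which the bracket is a permutation of $g,a_0,\ldots,a_r$.
All these operators commute with $\mathcal{O}(Y)$-linear dg functors.

The structure sheaf is an object of $\mathcal{P}(U)$, which gives a functor from the algebra $\mathcal{O}(U)$ to $\mathcal{P}(U)$.
So we get maps of complexes with connections
$$
\mathbf{C}(\mathcal{B})\longrightarrow\mathbf{C}\big(\mathcal{P}(Y)\big)\longrightarrow
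\check{C}\big(\mathfrak{U},\mathbf{C}(\mathcal{P})\big)\longleftarrow\check{C}\big(\mathfrak{U},\mathbf{C}(\mathcal{O})\big).
$$
They are quasi-isomorphisms modulo $(u,t)$.
For the first and the third map, this is Morita invariance.
For the second one, this is Zariski descent for Hochschild homology \cite{Keller}.
By completeness, they are quasi-isomorphisms.

For an affine open subset $U$, consider the Hochschild--Kostant--Rosenberg map
$$
\varepsilon\big(a_0[a_1|\ldots|a_r]\big)=\frac{1}{r!}\,a_0\,da_1\wedge\cdots\wedge da_r
$$
from $\mathbf{C}(\mathcal{O}(U))$ to $\Omega^\bullet(U)[u,t]$, where $\Omega^r$ is placed in degree $-r$.
No completion is needed on the right, because $\Omega^\bullet$ is bounded.
The description above gives
$$
\varepsilon b=0,\quad \varepsilon B=\pm d\varepsilon,\quad \varepsilon b_g=\pm dg\wedge\varepsilon,\quad
\varepsilon e_g=\pm g\varepsilon,\quad \varepsilon E_g=\kappa_r\,dg\wedge d\varepsilon,
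$$
where the constant $\kappa_r$ depends only on the length $r$ of the chain.
Multiplying $\varepsilon$ by $(-1)^r$ and changing the sign of $g$ if necessary,
we may assume that the differential becomes $\delta=ud+t\,dg\wedge{}$.
The connection becomes
$$
u\partial_t\pm g+u\kappa_r\,dg\wedge d.
$$

Choose numbers $s_r$ with $s_{r+1}-s_r=\kappa_r$, and let $h$ act on $r$-forms as $s_r\,dg\wedge{}$. Then
$$
\delta h+h\delta=u\kappa_r\,dg\wedge d.
$$
So the connection is homotopic to $u\partial_t\pm g$.
If $dg\ne 0$, then the sign is $+$, because this operator commutes with $\delta$.
If $dg=0$, we can make it $+$ by changing the sign of $g$.

The map $\varepsilon$ is a quasi-isomorphism modulo $(u,t)$, and hence it is a quasi-isomorphism.
Both $\varepsilon$ and $h$ commute with restrictions to smaller open subsets.
Passing to \v{C}ech complexes, we obtain the required isomorphism.
\end{proof}

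\end{document}
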